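\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}
\title[Interlacing of $q$-Narayana polynomials]
{The interlacing of Askey-Wilson\\ $q$-Narayana polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moments of the Rogers measure in a $q$-Newton basis form a family
of $q$-Narayana polynomials $P_n(t)$. Zeng proved that $P_n(qt)$
interlaces $P_{n+1}(t)$ and left open whether $P_n(t)$ does. We answer
this question affirmatively, and show that $P_n(st)$ interlaces
$P_{n+1}(t)$ for all $n$ exactly when $q^2\le s\le 1$. More generally,
we determine the Askey-Wilson functionals whose Newton moments have
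these properties.
\end{abstract}

\maketitle
{\small\tableofcontents}
\noindent{\bf MR Subject Classifications}: Primary 33D45; Secondary
05A30, 26C10.

\section{Introduction}
The Narayana polynomials are given by the sum
\begin{equation}\label{eq:nar}
N_n(t)=\sum_{k=0}^n\frac1{n+1}\binom{n+1}{k}\binom{n+1}{k+1}t^k.
\end{equation}
They are moments of the semicircle law,
\begin{equation}\label{eq:narmom}
N_n(t)=\frac2\pi\int_{-1}^1(1+t+2\sqrt t\,x)^n\sqrt{1-x^2}\,dx,
\end{equation}
and they satisfy
\begin{equation}\label{eq:narrec}
(n+3)N_{n+1}(t)=(2n+3)(1+t)N_n(t)-n(1-t)^2N_{n-1}(t).
\end{equation}
For real polynomials $f$ and $g$ of degrees $n$ and $n+1$, write
$f\prec g$ if $g$ has $n+1$ distinct real zeros and $f$ has a zero
strictly between any two consecutive ones. It is well known that
\eqref{eq:narrec} implies
\begin{equation}\label{eq:narint}
N_n\prec N_{n+1}\qquad(n\ge0),
\end{equation}
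see for instance Liu and Wang \cite{LW}.

Throughout the paper $0<q<1$. We put
$(z;q)_n=\prod_{j=0}^{n-1}(1-zq^j)$, and we abbreviate products of such
symbols in the usual way. A $q$-analogue of the coefficients in
\eqref{eq:nar} was studied by F\"urlinger and Hofbauer \cite{FH}.
Recently Zeng \cite{Ze} considered a $q$-analogue of \eqref{eq:narmom}
with one more parameter, namely
\begin{equation}\label{eq:zeng}
P_n^{(\theta)}(t)=\int_0^\pi
(-\sqrt t\,e^{i\psi},-\sqrt t\,e^{-i\psi};q)_n\,d\mu_\beta(\psi),
\qquad \beta=q^\theta.
\end{equation}
Here $\mu_\beta$ is the Rogers, or continuous $q$-ultraspherical,
probability measure. Its density is proportional to
$|(e^{2i\psi};q)_\infty/(\beta e^{2i\psi};q)_\infty|^2$. He obtained
\eqref{eq:narint} in the rescaled form
\begin{equation}\label{eq:scaled}
P_n^{(\theta)}(qt)\prec P_{n+1}^{(\theta)}(t),
\end{equation}
see \cite[Theorem 5.3]{Ze}. Whether the unscaled relation
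$P_n^{(\theta)}(t)\prec P_{n+1}^{(\theta)}(t)$ holds is left open in
\cite[Section 9]{Ze}.

We shall prove that it does. We work with the general Askey-Wilson
functional, whose moments have been studied in \cite{CSSW,KS,Cho}, and
find all the parameters for which the analogue of \eqref{eq:narint} is
true (Proposition~\ref{prop:even} and Theorem~\ref{thm:main}). We also
show that the factor $q$ in \eqref{eq:scaled} can be replaced by any
number in $[q^2,1]$, and by no other positive number
(Theorem~\ref{thm:scale}).

In Section~2 we set up the Askey-Wilson functional and derive a
recurrence for its Newton moments. In Section~3 we single out the case
where these are polynomials in $t$, which gives the $q$-analogue of
\eqref{eq:narrec}. The zeros are treated in Section~4. The proofs of
two lemmas are deferred to Sections~5 and~6.

\section{Newton moments of the Askey-Wilson functional}
Let $x=(u+u^{-1})/2$ and $X=2x$. For a polynomial $f$ in $x$, we write
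$f[u]$ for the same function regarded as a Laurent polynomial in $u$.
The Newton basis with parameter $z$ is
$$
\phi_n(x;z)=(zu,z/u;q)_n=\prod_{j=0}^{n-1}(1-zq^jX+z^2q^{2j}).
$$
Given complex numbers $a,b,c,d$, set
$$
\Pi(u)=(1-au)(1-bu)(1-cu)(1-du)=1-e_1u+e_2u^2-e_3u^3+e_4u^4,
$$
and assume for now that $e_4q^j\ne1$ for all $j\ge0$. We use the
raising operator of the Askey-Wilson polynomials
(cf.\ \cite[Section 14.1]{KLS}):
$$
(\RR f)[u]=\frac{u^{-2}\Pi(u)f[q^{1/2}u]-u^{2}\Pi(1/u)f[q^{-1/2}u]}
{u^{-1}-u}.
$$
The numerator changes sign under $u\mapsto1/u$, so $\RR f$ is a
polynomial in $x$. Letting $u\to\infty$ we find
$$
\RR X^n=q^{-n/2}(1-e_4q^n)X^{n+1}+\text{lower terms}.
$$
Hence there is a unique linear functional $\LL$ on polynomials such
that
\begin{equation}\label{eq:defL}
\LL(1)=1,\qquad \LL(\RR f)=0\quad\text{for all $f$}.
\end{equation}
It is symmetric in $a,b,c,d$, and $(e_4;q)_n\LL(X^n)$ is a polynomial
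in these parameters. Since $\RR1=(1-e_4)X-e_1+e_3$, we have
\begin{equation}\label{eq:mean}
\LL(X)=\frac{e_1-e_3}{1-e_4}.
\end{equation}
The \emph{Newton moments} of $\LL$ are the polynomials
$M_n(z)=\LL(\phi_n(x;z))$.

The following evaluation is classical \cite{AW}. It underlies the
moment formulas of \cite[Section 3]{KSZ} for $c=d=0$ and of
\cite{CSSW} in general. We derive it from \eqref{eq:defL}.

\begin{prop}\label{prop:special}
For $n\ge0$,
\begin{equation}\label{eq:special}
M_n(a)=\frac{(ab,ac,ad;q)_n}{(abcd;q)_n}.
\end{equation}
\end{prop}
\begin{proof}
The case $a=0$ is trivial, so let $a\ne0$. For
$f=\phi_n(x;aq^{1/2})$ we have
$$
\Pi(u)f[q^{1/2}u]=(1-aq^nu)(1-bu)(1-cu)(1-du)\,\phi_n(x;a).
$$
Thus $\RR f$ is the product of $\phi_n(x;a)$ and the linear polynomial
obtained from $\RR1$ by changing $a$ to $aq^n$. Expanding this linear
polynomial in $1$ and $\phi_1(x;aq^n)$ gives
$$
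aq^n\RR f=(1-abq^n)(1-acq^n)(1-adq^n)\phi_n(x;a)
-(1-abcdq^n)\phi_{n+1}(x;a).
$$
Now apply $\LL$ and use induction on $n$.
\end{proof}

If $a,b,c,d$ lie in the open unit disc and $u=e^{i\psi}$, the
Askey-Wilson integral \cite{AW} states that
$$
\int_0^\pi\frac{(u^2,u^{-2};q)_\infty\,d\psi}
{(au,a/u,bu,b/u,cu,c/u,du,d/u;q)_\infty}
=\frac{2\pi\,(abcd;q)_\infty}{(q,ab,ac,ad,bc,bd,cd;q)_\infty}.
$$
Multiplying the integrand by $\phi_n(x;a)$ changes $a$ to $aq^n$. So
integration against this weight, normalized to have total mass $1$,
also satisfies \eqref{eq:special}. For $a\ne0$ the $\phi_n(x;a)$ form
a basis, and therefore this integration coincides with $\LL$. The same
follows for $a=0$ by continuity.

For an arbitrary $z$, the operator $\RR$ produces three terms instead
of two. Define
$$
b_n(y)=(1+q)(1-e_4q^n)(1+qy^2)-q(1-e_4)(q^n+y^2)-q(e_1-e_3q^n)y.
$$

\begin{lem}\label{lem:expand}
Let $n\ge1$ and $y=zq^{n-1}$. Then
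\begin{align*}
-q^{n+1}y\,\RR\phi_n(x;zq^{-1/2})
&=(1-e_4q^n)\phi_{n+1}(x;z)-b_n(y)\phi_n(x;z)\\
&\qquad+q(1-q^n)\Pi(y)\phi_{n-1}(x;z).
\end{align*}
\end{lem}

This lemma is proved in Section~5. Its left side is annihilated by
$\LL$, which gives the following recurrence.

\begin{thm}\label{thm:rec}
For $n\ge1$,
\begin{equation}\label{eq:rec}
(1-e_4q^n)M_{n+1}(z)=b_n(zq^{n-1})M_n(z)
-q(1-q^n)\Pi(zq^{n-1})M_{n-1}(z).
\end{equation}
\end{thm}

\begin{remark}
Moments of this kind are basic hypergeometric polynomials, see Ismail
and Stanton \cite{IS}, so \eqref{eq:rec} may be viewed as a contiguous
relation. What matters below is that its last coefficient factors
completely, and that its zeros are tied to the evaluation
\eqref{eq:special}.
\end{remark}

\section{The $q$-Narayana polynomials}
To put $z=-\sqrt t$ as in \eqref{eq:zeng} and obtain polynomials in
$t$, we need the $M_n$ to be even. If $\LL(X)=0$, then
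\begin{equation}\label{eq:M2}
M_1(z)=1+z^2,\qquad M_2(z)=(1+z^2)(1+q^2z^2)+qz^2\LL(X^2).
\end{equation}
If moreover $\LL(X^2)=0$, then $M_1$ divides $M_2$ and there can be no
strict interlacing. So we may disregard that case.

\begin{prop}\label{prop:even}
If $e_1=e_3=0$, then all the $M_n$ are even. Conversely, if all the
$M_n$ are even and $\LL(X^2)\ne0$, then $e_1=e_3=0$.
\end{prop}
\begin{proof}
The first assertion follows from \eqref{eq:mean} and \eqref{eq:rec}.
For the second, the evenness of $M_1$ gives $\LL(X)=0$, that is,
$e_1=e_3$. By \eqref{eq:M2}, the odd part of the right side of
\eqref{eq:rec} for $n=2$ is then
$$
-q^2(1-q^2)e_1z\bigl(M_2(z)-(1+q^2z^2)M_1(z)\bigr)
=-q^3(1-q^2)e_1z^3\LL(X^2).
$$
This must vanish, so $e_1=0$.
\end{proof}

The condition $e_1=e_3=0$ means that the parameters are $a,-a,c,-c$ in
some order. We assume this from now on and write
$$
A=a^2,\qquad C=c^2,\qquad E=AC.
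$$
We define the \emph{Askey-Wilson $q$-Narayana polynomials} by
$$
P_n(t)=P_n(t;A,C)=M_n(\pm\sqrt t).
$$
Thus $P_0=1$, $P_1=1+t$, and for $n\ge1$ Theorem~\ref{thm:rec} becomes
\begin{align}
(1-Eq^n)P_{n+1}(t)&=\ell_n(t)P_n(t)\nonumber\\
&\quad-q(1-q^n)(1-Aq^{2n-2}t)(1-Cq^{2n-2}t)P_{n-1}(t),\label{eq:Prec}
\end{align}
where
$$
\ell_n(t)=1+q-q^{n+1}-Eq^n+q^{2n-1}\bigl(q+E(1-q^n-q^{n+1})\bigr)t.
$$
This is a recurrence of type $R_{II}$ in the sense of Ismail and
Masson \cite{IM}. It defines $P_n$ for $E=1$ as well, so we shall only
assume that
\begin{equation}\label{eq:generic}
Eq^j\ne1\qquad(j\ge1).
\end{equation}
The identities below extend to $E=1$ by continuity.

\begin{prop}\label{prop:basic}
The polynomial $P_n$ has degree $n$, leading coefficient $q^{n(n-1)}$
and constant term $1$. Moreover
\begin{equation}\label{eq:recip}
P_n(t)=q^{n(n-1)}t^nP_n(q^{2-2n}/t),
\end{equation}
and, with $\kappa_n=\prod_{j=1}^{n-1}(1-Eq^{2j})/(1-Eq^j)$,
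\begin{equation}\label{eq:values}
P_n(A)=(-A;q)_n\,\kappa_n,\qquad P_n(C)=(-C;q)_n\,\kappa_n.
\end{equation}
Finally, the sequence $(P_n'(0))_{n\ge0}$ is bounded.
\end{prop}
\begin{proof}
The first assertions and \eqref{eq:recip} come from $\phi_n(x;0)=1$
and
$$
\phi_n(x;z)=q^{n(n-1)}z^{2n}\phi_n(x;q^{1-n}/z).
$$
Since $(ac,-ac;q)_n=(E;q^2)_n$, formula \eqref{eq:special} and the
symmetry of $\LL$ give \eqref{eq:values}. Extracting the coefficient
of $z^2$ in $\phi_n(x;z)$, we get
$$
P_n'(0)=\sum_{0\le j<n}q^{2j}+\LL(X^2)\sum_{0\le i<j<n}q^{i+j},
$$
which is bounded in $n$. Here
\begin{equation}\label{eq:var}
\LL(X^2)=\frac{(1-q)(1+A)(1+C)}{1-qE},
\end{equation}
as one sees by taking $n=1$, $t=-1$ in \eqref{eq:Prec} and comparing
with \eqref{eq:M2}.
\end{proof}

As $(\beta u^2,\beta qu^2;q^2)_\infty=(\beta u^2;q)_\infty$, the
Rogers measure corresponds to $A=\beta$ and $C=q\beta$. Therefore
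\begin{equation}\label{eq:rogers}
P_n^{(\theta)}(t)=P_n(t;q^\theta,q^{\theta+1})
\end{equation}
for $\theta>0$, and for $\theta=0$ by continuity. We use
\eqref{eq:rogers} to continue $P_n^{(\theta)}$ to $\theta>-1$. For
$\theta=1$, dividing \eqref{eq:Prec} by $1-q$ and letting $q\to1$
gives back \eqref{eq:narrec}.

\section{Zeros of the $q$-Narayana polynomials}
In this section $A$ and $C$ are either real or complex conjugate, so
that the $P_n$ are real, and \eqref{eq:generic} is in force. Our main
result is the following classification.

\begin{thm}\label{thm:main}
We have $P_n\prec P_{n+1}$ for all $n\ge0$ if and only if one of the
following conditions holds:
\begin{itemize}
\item[(a)] $qAC<1$ and $(1+A)(1+C)>0$;
\item[(b)] $qAC>1$, the numbers $A$ and $C$ are real, and
$$-q^{-2}<\min(A,C)<-1<\max(A,C)<0.$$
\end{itemize}
In both cases the zeros of every $P_n$ are simple and negative.
\end{thm}

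Condition (a) holds whenever $|A|,|C|<1$, so it covers all the
positive even Askey-Wilson weights of Section~2. By \eqref{eq:var},
the theorem says that in the range $qAC<1$ the whole sequence
interlaces exactly when $\LL(x^2)>0$.

The proof of \eqref{eq:narint} rests on the fact that the last
coefficient of \eqref{eq:narrec} has constant sign on the negative
axis. In \eqref{eq:Prec} this can fail if $A$ or $C$ is negative. We
shall therefore use \eqref{eq:recip} and \eqref{eq:values} to locate
the zeros of $P_n$ with respect to those of the last coefficient. We
need the following form of Sturm's argument, whose proof is recalled
in Section~6.

\begin{lem}\label{lem:sturm}
Let $n\ge1$ and let $f_0,\ldots,f_{n+1}$ be real polynomials with
positive leading coefficients and $\deg f_k=k$. Suppose that
$f_{k-1}\prec f_k$ for $1\le k\le n$.
\begin{itemize}
\item[(i)] If none of $f_0,\ldots,f_n$ vanishes at the real number
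$\xi$, then the number of zeros of $f_n$ in $(\xi,\infty)$ is the
number of sign changes in $f_0(\xi),\ldots,f_n(\xi)$.
\item[(ii)] We have $f_n\prec f_{n+1}$ if and only if
$f_{n-1}(\tau)f_{n+1}(\tau)<0$ at every zero $\tau$ of $f_n$.
\end{itemize}
\end{lem}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $n\ge1$ and suppose that $P_{k-1}\prec P_k$ for $1\le k\le n$.
This is true for $n=1$. If $\sigma$ is a zero of $P_n$, then
$\sigma\ne0$ and $P_{n-1}(\sigma)\ne0$. Put $\tau=q^{2-2n}/\sigma$.
By \eqref{eq:Prec},
$$
(1-Eq^n)P_{n-1}(\sigma)P_{n+1}(\sigma)
=-q(1-q^n)\frac{(\tau-A)(\tau-C)}{\tau^2}P_{n-1}(\sigma)^2.
$$
By \eqref{eq:recip}, the map $\sigma\mapsto\tau$ permutes the zeros of
$P_n$. So Lemma~\ref{lem:sturm}(ii) shows that $P_n\prec P_{n+1}$ is
equivalent to
\begin{equation}\tag{$H_n$}
(1-Eq^n)(\tau-A)(\tau-C)>0\quad\text{for every zero $\tau$ of $P_n$}.
\end{equation}
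In particular, $(H_1)$ reads $(1-Eq)(1+A)(1+C)>0$.

We first show that (a) and (b) are sufficient, by induction on $n$.
Assume that $P_{k-1}\prec P_k$ for $k\le n$; we have to check $(H_n)$.
Under (a) we have $1-Eq^j>0$ for all $j\ge1$, and so $\kappa_k>0$ for
all $k$. There are four cases, the first three of which make up (a).

\begin{itemize}
\item[1)] $qE<1$ and $A=\overline C$ is not real. Then
$(\tau-A)(\tau-C)=|\tau-A|^2>0$.

\item[2)] $qE<1$ and $A,C>-1$. By \eqref{eq:values}, all the $P_k(A)$
and $P_k(C)$ are positive. By Lemma~\ref{lem:sturm}(i), every zero of
$P_n$ is smaller than both $A$ and $C$, and $(H_n)$ follows.

\item[3)] $qE<1$ and $A,C<-1$. Then $|A|,|C|<E<1/q$, so $1+Aq^j$ and
$1+Cq^j$ are positive for $j\ge1$. By \eqref{eq:values}, both
sequences $(P_k(A))_{k\ge0}$ and $(P_k(C))_{k\ge0}$ have the signs
$+,-,-,\ldots$. Hence $P_n$ has exactly one zero to the right of $A$
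and exactly one to the right of $C$. So it has no zero in the closed
interval with endpoints $A$ and $C$, which is $(H_n)$.

\item[4)] $qE>1$ and, say, $-q^{-2}<C<-1<A<0$. Then $(H_1)$ is clear,
so let $n\ge2$. We have $q^{-1}<E<|C|<q^{-2}$. Consequently, for
$k\ge2$,
$$
1-Eq^k>0,\qquad\kappa_k<0,\qquad(-A;q)_k>0,\qquad(-C;q)_k>0.
$$
The signs of $(P_k(A))_{k\ge0}$ are thus $+,+,-,-,\ldots$, and those
of $(P_k(C))_{k\ge0}$ are $+,-,-,-,\ldots$. As in case 3), $P_n$ has
no zero in $[C,A]$, which is $(H_n)$.
\end{itemize}
This completes the induction. Since $P_k(0)=1$ for all $k$,
Lemma~\ref{lem:sturm}(i) shows that all the zeros are negative.

Conversely, suppose that $P_n\prec P_{n+1}$ for all $n$, so that every
$(H_n)$ holds. If $qE<1$, then $(H_1)$ gives (a). Let $qE>1$. Then
$(1+A)(1+C)<0$, so $A$ and $C$ are real and we may assume $C<-1<A$.
Since $E>0$, we have $A<0$, and so $C<-E<-1/q$.

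Let $m\ge1$ be the largest integer with $Eq^m>1$. By $(H_m)$, all the
zeros of $P_m$ lie in $(C,A)$. By \eqref{eq:generic} and $(H_{m+1})$,
no zero of $P_{m+1}$ lies there. But $P_{m+1}$ has a zero between any
two zeros of $P_m$. Hence $m=1$. Now $(H_3)$ implies
$P_3(A)P_3(C)>0$, which by \eqref{eq:values} means that
$$
(1+C)(1+qC)(1+q^2C)>0.
$$
The first two factors are negative. So $C>-q^{-2}$, and (b) holds.
\end{proof}

Specializing to the Rogers measure answers Zeng's question.

\begin{cor}\label{cor:zeng}
Let $\beta$ be real, with $\beta^2q^j\ne1$ for $j\ge2$. Then
$P_n(t;\beta,q\beta)\prec P_{n+1}(t;\beta,q\beta)$ for all $n$ if and
only if $-1<\beta<1/q$. In particular,
$$
P_n^{(\theta)}(t)\prec P_{n+1}^{(\theta)}(t)
\qquad(n\ge0,\ \theta>-1).
$$
\end{cor}
\begin{proof}
Condition (a) reads $|q\beta|<1$ and $(1+\beta)(1+q\beta)>0$, that is,
$-1<\beta<1/q$. Condition (b) would require both $|q\beta|>1$ and
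$-1<q\beta<0$.
\end{proof}

The reciprocity \eqref{eq:recip} turns Theorem~\ref{thm:main} into a
sharper statement, which contains \eqref{eq:scaled} as the case $s=q$.

\begin{thm}\label{thm:scale}
Assume {\rm(a)} or {\rm(b)}, and denote the zeros of $P_n$ by
$-\rho_{n,k}$, where $0<\rho_{n,1}<\cdots<\rho_{n,n}$. Then
\begin{equation}\label{eq:chain}
\rho_{n+1,k}<\rho_{n,k}<q^{-2}\rho_{n,k}<\rho_{n+1,k+1}
\qquad(1\le k\le n).
\end{equation}
For $s>0$, we have $P_n(st)\prec P_{n+1}(t)$ for all $n$ if and only
if $q^2\le s\le1$.
\end{thm}
\begin{proof}
The first inequality in \eqref{eq:chain} is part of
Theorem~\ref{thm:main}, and the second is trivial. By
\eqref{eq:recip},
\begin{equation}\label{eq:rho}
\rho_{n,k}\,\rho_{n,n+1-k}=q^{2-2n}.
\end{equation}
So the inequality $\rho_{n+1,n+1-k}<\rho_{n,n+1-k}$ can be written as
$q^{-2n}/\rho_{n+1,k+1}<q^{2-2n}/\rho_{n,k}$, which is the third one.

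The relation $P_n(st)\prec P_{n+1}(t)$ means that
\begin{equation}\label{eq:s}
\rho_{n+1,k}<\rho_{n,k}/s<\rho_{n+1,k+1}\qquad(1\le k\le n).
\end{equation}
For $q^2\le s\le1$ this follows from \eqref{eq:chain}. Conversely,
suppose that \eqref{eq:s} holds for all $n$. Its left half for $k=1$,
and its right half for $k=n$ combined with \eqref{eq:rho}, give
$$
\rho_{n+1,1}<\min(1/s,\,s/q^2)\,\rho_{n,1}.
$$
If $s\notin[q^2,1]$, then $\rho_{n,1}\to0$. This is impossible,
because $1/\rho_{n,1}\le\sum_k1/\rho_{n,k}=P_n'(0)$, and $P_n'(0)$ is
bounded by Proposition~\ref{prop:basic}.
\end{proof}

\begin{remark}
By \eqref{eq:chain}, we always have $\rho_{n,k+1}/\rho_{n,k}>q^{-2}$.
This constant is the best one that is independent of $A$ and $C$.
Indeed, for $A=-1$, $C=0$, which is a limit of parameters satisfying
{\rm(a)}, formula \eqref{eq:special} shows that $\LL$ is the
evaluation at $x=0$. Then $P_n(t)=(-t;q^2)_n$.
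\end{remark}

As an illustration, take $\theta=1$. Then $\LL$ is the semicircle law,
so $\LL(u^{2m}+u^{-2m})$ equals $-1$ for $m=1$ and $0$ for $m\ge2$.
Expanding $(zu;q)_n$ and $(z/u;q)_n$ by the $q$-binomial theorem, we
obtain
\begin{align*}
P_n^{(1)}(t)&=\sum_{k=0}^nq^{k(k-1)}
\left(\qbin nk^2-q\qbin n{k-1}\qbin n{k+1}\right)t^k\\
&=\sum_{k=0}^n\frac{q^{k(k-1)}}{[n+1]_q}\qbin{n+1}k\qbin{n+1}{k+1}t^k,
\end{align*}
where $[n]_q=(1-q^n)/(1-q)$. This is the $q$-analogue of
\eqref{eq:nar}. For $q=1/2$,
$$
P_2^{(1)}(t)=\tfrac14(t^2+7t+4),\qquad
P_3^{(1)}(t)=\tfrac1{64}(t+4)(t^2+31t+16),
$$
and \eqref{eq:Prec} with $n=2$ is the identity
$$
\tfrac{31}{32}P_3^{(1)}(t)
=\left(\tfrac{43}{32}+\tfrac{37}{512}t\right)P_2^{(1)}(t)
-\tfrac38\left(1-\tfrac t8\right)\left(1-\tfrac t{16}\right)(1+t).
$$
The numbers in \eqref{eq:chain} are, to three decimals,
$$
\begin{array}{c|c|c|c|c|c|c}
\rho_{3,1}&\rho_{2,1}&4\rho_{2,1}&\rho_{3,2}&\rho_{2,2}&4\rho_{2,2}
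&\rho_{3,3}\\ \hline
0.525&0.628&2.511&4&6.372&25.489&30.475
\end{array}
$$
and they increase as Theorem~\ref{thm:scale} predicts.

\section{Proof of Lemma~\ref{lem:expand}}
Both sides are polynomials in $z$, so we may assume $y\ne0,\pm1$. Put
$v=z/q=yq^{-n}$ and $f=\phi_n(x;zq^{-1/2})$. Then
$$
f[q^{1/2}u]=(zu,z/(qu);q)_n=(1-yu)(1-v/u)\,\phi_{n-1}(x;z),
$$
and $f[q^{-1/2}u]$ is obtained from this by changing $u$ to $1/u$.
Hence $\RR f=Q\,\phi_{n-1}(x;z)$, where
$$
Q=\frac{g(u)-g(1/u)}{u^{-1}-u},\qquad
g(u)=u^{-2}\Pi(u)(1-yu)(1-v/u).
$$
Write $g(u)=\sum_{j=-3}^3g_ju^j$. Then
$$
Q=(g_{-3}-g_3)(X^2-1)+(g_{-2}-g_2)X+(g_{-1}-g_1),
$$
and multiplying out $g$ we find
$$
g_{-3}-g_3=e_4y-v,\qquad g_{-2}-g_2=(1-e_4)(1+yv)+e_1v-e_3y.
$$
Since $Q$ has degree at most two, there are constants $c_0,c_1,c_2$
with
\begin{equation}\label{eq:c}
-q^{n+1}y\,Q=c_2\phi_2(x;y)-c_1\phi_1(x;y)+c_0,
\end{equation}
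where
\begin{align*}
\phi_1(x;y)&=-yX+1+y^2,\\
\phi_2(x;y)&=qy^2X^2-(1+q)(1+qy^2)yX+(1+y^2)(1+q^2y^2).
\end{align*}
The coefficient of $X^2$ in \eqref{eq:c} gives $c_2=1-e_4q^n$. The
coefficient of $X$ then gives
$$
c_1=(1+q)(1+qy^2)c_2-q^{n+1}\bigl((1-e_4)(1+yv)+e_1v-e_3y\bigr)
=b_n(y).
$$
To find $c_0$, set $u=y$. Then $\phi_1(x;y)$, $\phi_2(x;y)$ and
$g(1/u)$ all vanish, so
$$
c_0=-q^{n+1}y\,\frac{y^{-2}\Pi(y)(1-y^2)(1-q^{-n})}{y^{-1}-y}
=q(1-q^n)\Pi(y).
$$
It remains to multiply \eqref{eq:c} by $\phi_{n-1}(x;z)$ and to use
$\phi_{n-1}(x;z)\phi_j(x;y)=\phi_{n-1+j}(x;z)$. \qed

\section{Proof of Lemma~\ref{lem:sturm}}
(i) Let $z_k$ be the number of zeros of $f_k$ in $(\xi,\infty)$. Then
$z_0=0$, and $f_{k-1}\prec f_k$ implies $z_k-z_{k-1}\in\{0,1\}$. The
sign of $f_k(\xi)$ is $(-1)^{z_k}$. So $z_k$ increases by one exactly
at the sign changes.

(ii) Let $\tau_1>\cdots>\tau_n$ be the zeros of $f_n$. As
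$f_{n-1}\prec f_n$, the sign of $f_{n-1}(\tau_j)$ is $(-1)^{j-1}$.
The condition in the statement is therefore equivalent to
\begin{equation}\label{eq:sign}
(-1)^jf_{n+1}(\tau_j)>0\qquad(1\le j\le n).
\end{equation}
If $f_n\prec f_{n+1}$, then $f_{n+1}$ does not vanish at $\tau_j$ and
has exactly $j$ zeros to its right, so \eqref{eq:sign} holds.
Conversely, assume \eqref{eq:sign}. The polynomial $f_{n+1}$ is
positive near $+\infty$ and has sign $(-1)^{n+1}$ near $-\infty$. So
it has a zero in each of the $n+1$ open intervals into which
$\tau_1,\ldots,\tau_n$ divide the real line. Hence $f_n\prec f_{n+1}$.
\qed

\begin{thebibliography}{99}
\bibitem{AW} R. Askey and J. Wilson, \emph{Some basic hypergeometric
orthogonal polynomials that generalize Jacobi polynomials}, Mem. Amer.
Math. Soc. 54 (1985), no. 319.

\bibitem{Cho} Y. Cho, \emph{Positivity and multivariate extensions of
two-parameter Askey-Wilson moments}, arXiv:2611.30684.

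\bibitem{CSSW} S. Corteel, R. Stanley, D. Stanton and L. Williams,
\emph{Formulae for Askey-Wilson moments and enumeration of staircase
tableaux}, Trans. Amer. Math. Soc. 364 (2012), 6009--6037.

\bibitem{FH} J. F\"urlinger and J. Hofbauer, \emph{$q$-Catalan
numbers}, J. Combin. Theory Ser. A 40 (1985), 248--264.

\bibitem{IM} M. E. H. Ismail and D. R. Masson, \emph{Generalized
orthogonality and continued fractions}, J. Approx. Theory 83 (1995),
1--40.

\bibitem{IS} M. E. H. Ismail and D. Stanton, \emph{Classical
orthogonal polynomials as moments}, Canad. J. Math. 49 (1997),
520--542.

\bibitem{KSZ} A. Kasraoui, D. Stanton and J. Zeng, \emph{The
combinatorics of Al-Salam-Chihara $q$-Laguerre polynomials}, Adv. in
Appl. Math. 47 (2011), 216--239.

\bibitem{KS} J. S. Kim and D. Stanton, \emph{Moments of Askey-Wilson
polynomials}, J. Combin. Theory Ser. A 125 (2014), 113--145.

\bibitem{KLS} R. Koekoek, P. A. Lesky and R. F. Swarttouw,
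\emph{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues},
Springer, Berlin, 2010.

\bibitem{LW} L. L. Liu and Y. Wang, \emph{A unified approach to
polynomial sequences with only real zeros}, Adv. in Appl. Math. 38
(2007), 542--560.

\bibitem{Ze} J. Zeng, \emph{Rogers moments and $\gamma$-expansions of
$q$-Narayana polynomials}, arXiv:2610.28691.
\end{thebibliography}
\end{document}
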